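\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}{\noindent{\it Proof.\/} }
\newcommand{\epf}{\hfill$\Box$\medskip}

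\begin{document}

\title{\sc On the Benney Hierarchy:\\
exact logarithmic flows and their genus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logarithmic flows of the dispersive Benney hierarchy, also called the extended Kaup-Broer or extended nonlinear Schr\"odinger hierarchy, have been defined as formal series in the genus parameter. We show that these series diverge for generic data, and we construct the flows exactly. For periodic data with a positive spectral pencil, and for the well-posed sign of the dispersion, the Hamiltonians are logarithmic moments of the Lyapunov exponent. They satisfy the bi-Hamiltonian recursion and generate commuting flows which exist for all time. Moreover, for data with separated Riemann invariants, the genus expansion is the asymptotic expansion of the exact solutions. This holds to all orders, for every flow of the hierarchy, at all times before the gradient catastrophe.
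\end{abstract}

\section{Introduction}

A semisimple topological field theory coupled to 2d gravity is governed by an integrable hierarchy. In genus zero this hierarchy is of hydrodynamic type, and the higher genera add dispersive corrections to it \cite{DZ1,DZ2}. The construction is formal: flows and solutions are power series in a parameter $\ep$. When the series for a flow does not terminate, one may ask whether any evolution equation stands behind it.

We answer this question for the Benney hierarchy. Its Lax function and primary free energy are
\[
L=p+u+wp^{-1},\qquad F=\frac12u^2w+\frac12w^2\Bigl(\log w-\frac32\Bigr).
\]
It has two series of Hamiltonians \cite{CT,EY},
\begin{equation}
H_n^{(0)}=\frac1n\int\res L^n,\qquad
\bar H_n^{(0)}=\frac2n\int\res\bigl[L^n(\log L-c_n)\bigr],\qquad n\ge1.
\label{ham0}
\end{equation}
Here $\res$ is the coefficient of $p^{-1}$, $c_n=\sum_{j=1}^n1/j$, $c_0=0$, and
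\begin{equation}
2\log L=\log w+\log\Bigl(1+\frac up+\frac w{p^2}\Bigr)+\log\Bigl(1+\frac{up}w+\frac{p^2}w\Bigr).
\label{logl}
\end{equation}
Chang and Tu \cite{CT} computed the genus one correction of the two Poisson brackets and of the first logarithmic flows. They matched the brackets, modulo $\ep^4$, with those of the Kaup-Broer (KB) hierarchy. In the variables $u=u^1$, $w=u^2+\ep u^1_x/2$, where $u^1,u^2$ are their KB fields, the KB brackets are
\begin{equation}
J_1=\begin{pmatrix}0&\pa\\ \pa&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}2\pa&\pa u\\ u\pa&w\pa+\pa w+\frac{\ep^2}2\pa^3\end{pmatrix},
\label{pb}
\end{equation}
and the KB system for $U=(u,w)$ is
\begin{equation}
u_t=(u^2+2w)_x,\qquad w_t=\Bigl(2uw+\frac{\ep^2}2u_{xx}\Bigr)_x.
\label{kb}
\end{equation}
{\bf Remark 1.\/} At a constant state $(0,w)$, the dispersion relation of (\ref{kb}) is $\omega^2=4wk^2-\ep^2k^4$. For real $\ep$ the Cauchy problem is ill-posed \cite{ABM}. We therefore put
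\[
\ep^2=-\hbar^2,\qquad 0<\hbar\le1,
\]
which gives the ``good'' KB system \cite{KS}. In the genus expansion this only multiplies the term of genus $j$ by $(-1)^j$.
\medskip

The formal theory has since been carried to all genera. Carlet, Dubrovin and Zhang \cite{CDZ} constructed the logarithmic flows to all orders in $\ep$ and called the result the extended nonlinear Schr\"odinger (NLS) hierarchy. Liu, Zhang and Zhou \cite{LZZ} showed that the constrained KP brackets, among them (\ref{pb}), have the central invariants of a topological deformation. Carlet, van de Leur, Posthuma and Shadrin \cite{CLPS} proved that the total descendant potential of $F$ is a tau-function of the extended NLS hierarchy. This was recently generalized to all rational superpotentials \cite{CLS}. In these works the logarithmic flows are formal objects.

On the analytic side, Grenier \cite{Gr} justified the WKB expansion for the NLS equation, and Masoero and Raimondo \cite{MR} treated generalized KdV equations. Jin, Levermore and McLaughlin \cite{JLM} found the weak semiclassical limit of the polynomial flows of the defocusing NLS hierarchy. We know of no earlier existence theorem or justification of the genus expansion for the logarithmic flows with general smooth data.

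Our starting point is the following formula. Let $\ga(\la)$ be the Lyapunov exponent of the spectral problem of (\ref{kb}) with periodic coefficients. We define
\begin{equation}
\bar H_{n+1}=\frac2\pi\int_\R\la^{n}\bigl(\log|\la|-c_{n}\bigr)\ga(\la)\,d\la,\qquad
\frac{\pa U}{\pa\bar T_n}=J_1\,\de\bar H_{n+1},\qquad n\ge0.
\label{main}
\end{equation}
The integral converges absolutely. We prove three theorems about these nonlocal equations.
\begin{itemize}
\item They are globally well posed, and they commute with each other and with the KB hierarchy (Theorem \ref{thm1}).
\item Their expansion in $\ep$ is the extended NLS hierarchy (Theorem \ref{thm2}). This expansion is generically divergent (Proposition \ref{div}).
\item The formal solutions are asymptotic to the exact ones, with all $x$-derivatives, as long as the genus zero solution is smooth (Theorem \ref{thm3}).
\end{itemize}

Several ideas are borrowed. The calculus of the Floquet exponent follows Johnson and Moser \cite{JM}, and the expression of polynomial Hamiltonians as moments of $\ga$ is classical for the Hill and Dirac operators \cite{MO,KK}. Spectrally defined flows with non-polynomial dispersion appear in \cite{AKNS,ABC}. For existence we use the method of commuting flows of Killip and Vi\c{s}an \cite{KV}, and for stability the relative entropy method \cite{Da,GLT}. The latter does not apply directly to the higher flows, because they lose derivatives. We remove this loss by showing, from $\ga\ge0$, that the large values of $\la$ in (\ref{main}) contribute $O(\hbar^\infty)$ to the vector field along the whole exact solution.

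In Sec.~II we define the Hamiltonians and derive their recursion relation. Their flows are constructed in Sec.~III. Sec.~IV contains the genus expansion of the Hamiltonians and the comparison with \cite{CT,CDZ}, and Sec.~V the genus expansion of the solutions. Some open questions are collected in Sec.~VI. Four technical lemmas are proved in the appendices.

\section{Bi-Hamiltonian structure and Lyapunov exponent}

In this section we study the functionals (\ref{main}). The fields are smooth real functions on $\R/\mathbb Z$. We write $\|\cdot\|_k$ for the $C^k$ norm, $\lan\,,\ran$ for the bilinear $L^2$ pairing over a period, $\de K$ for the variational gradient and $D$ for the Fr\'echet derivative. The constants $c,C$ never depend on $\hbar$.

The spectral problem of (\ref{kb}) is the quadratic pencil \cite{Ka}
\[
\cL(z)=-\hbar^2\pa^2+q,\qquad q=w-\frac14(z-u)^2,
\]
acting on $L^2(\R)$. Let $\ga(z)$ be $\hbar$ times the logarithm of the spectral radius of its monodromy matrix. This function is continuous and nonnegative, and it is positive exactly when $\cL(z)$ is invertible. Our phase space is
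\[
\cP=\{U:\ \inf\operatorname{spec}\cL(0)>0\}.
\]
For $0<\eta\le1$ let $\cP_\eta$ be the set of $U$ with $\cL(\eta)\ge0$ and $\cL(-\eta)\ge0$. It is closed, and it is convex because $q$ is concave in $U$. Since $\cL(\la)+\la^2/4$ is affine in $\la$, on $\cP_\eta$ we have
\begin{equation}
\cL(\la)\ge\frac14(\eta^2-\la^2),\qquad -\eta\le\la\le\eta.
\label{pos}
\end{equation}
Hence $\cP=\bigcup_\eta\cP_\eta$, and $\cP_\eta$ lies in the interior of $\cP_{\eta/2}$. If the bottom of the spectrum of $\cL(\la)$ is zero, then $\ga(\la)=0$. So a point of $\cP$ lies in $\cP_\eta$ if and only if $\ga>0$ on $(-\eta,\eta)$. In particular, $\cP_\eta$ is preserved by every motion in $\cP$ which preserves $\ga$.

Let $U\in\cP_\eta$, and let $d(z)$ be the distance from $z$ to $\R\setminus(-\eta,\eta)$. The quadratic form of $\cL(z)$ on a unit vector is a real quadratic polynomial in $z$ with leading coefficient $-1/4$. It is nonnegative at $\pm\eta$, so its roots lie in $\R\setminus(-\eta,\eta)$ and its modulus is at least $d(z)^2/4$. As $\cL(z)^*=\cL(\bar z)$, we get
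\begin{equation}
\|\cL(z)^{-1}\|\le4\,d(z)^{-2}.
\label{resb}
\end{equation}
For $d(z)>0$ let $\psi_\pm$ be the Floquet solutions decaying at $\mp\infty$. They have no zeros, since a solution cut off at a zero would annihilate the quadratic form. Put $\sigma_\pm=\pm\hbar\psi_\pm'/\psi_\pm$, and let $g(x;z)$ be $\hbar$ times the diagonal of the kernel of $\cL(z)^{-1}$. Then
\begin{gather}
\pm\hbar\sigma_\pm'+\sigma_\pm^2=q,\qquad g=\frac1{\sigma_++\sigma_-},\qquad \hbar g'=(\sigma_+-\sigma_-)g,
\label{ric}\\
4qg^2=1+\hbar^2(2gg''-g'^2),\qquad \hbar^2g'''=4qg'+2q'g.
\label{gd}
\end{gather}
The function $g$ is positive at $z=0$ and never vanishes, so its winding number in $x$ is zero. Therefore
\[
\ka(z):=\int\frac{dx}{2g}=\int\sigma_\pm\,dx,\qquad \re\ka=\ga .
\]
Varying the Riccati equation, multiplying by $g$ and integrating, we find $\de\ka/\de q=g$. Together with (\ref{gd}) this gives
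\begin{equation}
\de\ka(z)=\Bigl(\frac12(z-u)g,\ g\Bigr),\qquad (J_2-zJ_1)\,\de\ka(z)=0.
\label{cas}
\end{equation}
By skew-symmetry, $(z-z')\lan\de\ka(z'),J_1\de\ka(z)\ran=0$. Thus all the $\ka(z)$ are in involution.

We need two estimates on $g$ as a function of an arbitrary complex periodic potential $q$. Let $\sum_j\hbar^{2j}g_j$ be the formal solution of the first equation in (\ref{gd}) with $g_0=1/(2\sqrt q)$. Each $g_j$ is a linear combination of terms $q^{-j-1/2}\prod_i(\pa^{k_i}q/q)$ with $\sum k_i=2j$.

\begin{lemma}\label{green}
Let $\|q\|_0\le M$ and $\|(-\hbar^2\pa^2+q)^{-1}\|\le M$, where $M\ge2$. Then $g$ is holomorphic near $q$ in $C^0$, and for $j,k\ge0$ and $1/r=\sum1/r_i\le1$,
\begin{align*}
\|D^jg(\phi_1,\dots,\phi_j)\|_{L^r}&\le M^C\prod_i\|\phi_i\|_{L^{r_i}},\\
\|D^jg(\phi_1,\dots,\phi_j)\|_k&\le(M+\|q\|_k)^C\prod_i\|\phi_i\|_k,
\end{align*}
where $C$ depends only on $j$ and $k$.
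\end{lemma}

\begin{lemma}\label{wkb}
Given $N$ and $k$, there is $m$ such that the following hold uniformly for $q$ in a bounded subset of $C^m$.

{\rm(a)} If $\re q\ge c>0$, then $\|g-\sum_{j\le N}\hbar^{2j}g_j\|_k\le C\hbar^{2N+2}$.

{\rm(b)} If $q$ is real and $q\le-c<0$, then the spectral radius of the monodromy matrix is $1+O(\hbar^{2N+1})$.
\end{lemma}
Both are proved in Appendix A.

Choose $R\ge1$, depending on $\|U\|_0$, so that $q\le-\la^2/8$ for real $z=\la$ with $|\la|\ge R$. Part (b), applied to the potential $q/\la^2$ and the parameter $\hbar/|\la|$, gives
\begin{equation}
\ga(\la)\le C_N\,(\hbar/|\la|)^N\qquad\mbox{for $|\la|\ge R$ and all $N$},
\label{small}
\end{equation}
uniformly on bounded subsets of $C^\infty$.

Next let $U$ be complex with $\|U\|_m\le2B$, where $B\ge2$, and let $z=\pm is$ with $s\ge C_0B$. For large $C_0$ we have $\|q/s^2-1/4\|_m\le1/8$, so part (a) applies with the parameter $\hbar/s$. Expanding each $g_j$ in powers of $1/z$, we obtain
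\begin{equation}
\pm i\ka(z)=\frac z2-\frac{H_0}2-\sum_{n=1}^NH_nz^{-n}+O(B^Cs^{-N-1}),
\label{large}
\end{equation}
and the same expansion for $\de\ka$ in $C^k$. The $H_n$ are the KB Hamiltonians,
\[
H_0=\int u,\quad H_1=\int w,\quad H_2=\int uw,\quad
H_3=\int\Bigl(u^2w+w^2+\frac{\hbar^2}4u_x^2\Bigr),\ \dots
\]
The density of $H_n$ is a differential polynomial of weight $n+1$, where $u$, $w$, $\hbar\pa$ have weights $1$, $2$, $1$. The system (\ref{kb}) is generated by $H_3$.

For $U\in\cP$ define
\[
K_f=\frac1\pi\int_\R f(\la)\ga(\la)\,d\la,\qquad X_f=J_1\,\de K_f .
\]
The function $i\ka$ maps the upper half-plane to itself, and its imaginary part extends continuously to $\ga$ on $\R$. The Herglotz representation, (\ref{small}) and (\ref{large}) yield
\begin{equation}
S(z):=\frac1\pi\int_\R\frac{\ga(\la)\,d\la}{\la-z}=\pm i\ka(z)-\frac z2+\frac{H_0}2\qquad(\pm\im z>0),
\label{herg}
\end{equation}
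and $H_n=K_{\la^{n-1}}$ for $n\ge1$. Let $\cA$ be the space of functions $f=P(\la)+Q(\la)\log|\la|$ with real polynomials $P$ and $Q$. The functionals $K_f$, $f\in\cA$, are then the linear combinations of the $H_n$ and $\bar H_n$, $n\ge1$.

\begin{proposition}\label{reg}
Let $f\in\cA$. Given $k$ and $\eta$, there are $m$ and $C$ such that
\begin{equation}
\|\de K_f\|_k\le B^C,\qquad \|D\de K_f(\phi)\|_k\le B^C\|\phi\|_m
\label{tame}
\end{equation}
whenever $U\in\cP_\eta$, $\|U\|_m\le B$ and $B\ge2$. Moreover
\begin{equation}
J_2\,\de K_f=J_1\,\de K_{\la f},
\label{rec}
\end{equation}
and all the $K_f$ and $\ka(z)$ are in involution for both brackets.
\end{proposition}

\pf For polynomial $f$ use (\ref{cas}) and (\ref{large}). For $f=\la^n\log|\la|$ put
\[
S_n(z)=z^n\Bigl(S(z)+\sum_{l=1}^nH_lz^{-l}\Bigr)=\frac1\pi\int_\R\frac{\la^n\ga(\la)\,d\la}{\la-z}.
\]
Since $\log|\la|=\int_0^\infty[s^{-1}\mathbf 1_{s>1}-s/(\la^2+s^2)]\,ds$, we have
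\[
K_f=\int_0^\infty\Bigl[\frac{H_{n+1}}s\mathbf 1_{s>1}-\frac{S_n(is)-S_n(-is)}{2i}\Bigr]ds .
\]
Use (\ref{resb}) and Lemma \ref{green} for $s\le C_0B$, and (\ref{large}) for $s\ge C_0B$. They show that the integrand extends holomorphically to the complex ball of radius $c/B$ about $U$ in $C^m$. On this ball its gradient is bounded in $C^k$ by $B^C(1+s)^{-2}$. Integration and the Cauchy estimate give (\ref{tame}).

By (\ref{herg}), the last formula can be written as
\begin{equation}
K_{\la^n\log|\la|}=-\,\mathrm{f.p.}\!\int_0^\infty\re\bigl[(is)^n\ka(is)\bigr]ds ,
\label{fp}
\end{equation}
and likewise for the gradient. The finite part means that we integrate up to $\Lambda$, discard the terms proportional to $\log\Lambda$ and to positive powers of $\Lambda$, and let $\Lambda\to\infty$. For the gradient, the discarded terms are linear combinations of $\de H_0,\dots,\de H_{n+1}$, and the error is $O(B^C/\Lambda)$ in $C^k$. The remaining assertions now follow from (\ref{cas}). \epf

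\noindent{\bf Remark 2.\/} For the Hamiltonians (\ref{main}), relation (\ref{rec}) reads
\[
J_2\,\de\bar H_n=J_1\,\de\Bigl(\bar H_{n+1}+\frac2nH_{n+1}\Bigr).
\]
This is the form of the recursion in \cite{CDZ}. The last term is missing in \cite{CT}, but it is needed already in genus zero.

\section{Global existence of the logarithmic flows}

In this section $\hbar$ is fixed. By (\ref{fp}), the first logarithmic flow is given by the absolutely convergent integrals
\[
\frac{\pa u}{\pa\bar T_0}=-\int_\R g_x(x;is)\,ds,\qquad
\frac{\pa w}{\pa\bar T_0}=\frac12\int_\R\bigl[(u-is)\,g(x;is)\bigr]_x\,ds .
\]
We solve the Cauchy problem for this equation and for all the higher ones.

\begin{theorem}\label{thm1}
For every $f\in\cA$ and $U_{\rm in}\in\cP$, the problem $U_t=X_f(U)$, $U(0)=U_{\rm in}$ has a unique solution $U\in C^1(\R;\cP)$, where $\cP$ carries the $C^\infty$ topology. The solution depends continuously on $(t,U_{\rm in})$ and preserves $\ga$. Any two of these flows commute.
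\end{theorem}

The a priori bounds come from the following lemma, proved in Appendix B. Let $\cW^l$ be the Sobolev space $W^{l,2}\times W^{l-1,2}$.

\begin{lemma}\label{apr}
Let $l\ge1$ and $b\ge2$. If $U\in\cP$ and $|H_n(U)|\le b$ for $1\le n\le2l+1$, then $\|U\|_{\cW^l}\le(b/\hbar)^C$, where $C$ depends only on $l$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{thm1}.\/} Call a vector field elementary if it has the form
\[
Y=J_1\re\int\de\ka(is)\,\mu(ds),
\]
where $\mu$ is a finite complex measure with compact support in $[0,\infty)$.

Let $l\ge2$ and $U\in\cW^l$ with $\cL(0)>0$. By Lemma \ref{green} and the second equation in (\ref{gd}), $g$ lies in $W^{l+1,2}$ and depends analytically on $U$. By (\ref{cas}), $Y$ is therefore an analytic vector field on an open subset of the Banach space $\cW^l$. It is bounded on bounded subsets of the closure of $\cP_\eta$.

The involution relations and Lemma \ref{apr} extend to $\cW^l$ by density. So the local flow of $Y$ preserves $\ka$, $\ga$ and $H_1,\dots,H_{2l+1}$, and each orbit stays in a bounded subset of the closure of some $\cP_\eta$. Hence the flow $e^{tY}$ is global in every $\cW^l$. Elementary flows commute, because their Hamiltonians are in involution for the constant operator $J_1$.

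Now fix $\eta$ and numbers $b_n$, and put
\[
\cB=\{U\in\cP_\eta:\ |H_n(U)|\le b_n\mbox{ for all }n\ge1\}.
\]
This set is invariant under elementary flows, and it is compact in $C^\infty$ by Lemma \ref{apr}. Every compact subset of $\cP$ lies in such a set.

We claim that $X_f$ is a limit of elementary fields, uniformly on $\cB$ in every $C^k$. Given $n\ge1$, choose $a_1,\dots,a_{n+1}$ with $\sum_la_ll^{-j}=\de_{jn}$ for $0\le j\le n$. Then (\ref{large}) gives
\[
\de H_n=-i(i\Lambda)^n\sum_la_l\,\de\ka(il\Lambda)+O(1/\Lambda).
\]
This proves the claim for polynomial $f$. The general case follows from (\ref{fp}), since $J_1\de H_0=0$.

Let $X$ be either $X_f$ or an elementary field, and let $Y$ be elementary. By commutativity and the claim, $De^{tY}(U)X(U)=X(e^{tY}U)$ on $\cB$. Any solution $U(\tau)$ of $U_\tau=X(U)$ starting in $\cB$ preserves $\ka$, so it remains in $\cB$. The curve $\Phi(\tau)=e^{(t-\tau)Y}U(\tau)$ then satisfies $\Phi_\tau=(X-Y)(\Phi)$. Consequently
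\begin{equation}
\|U(t)-e^{tY}U(0)\|_k\le|t|\,\sup_{\cB}\|X-Y\|_k .
\label{kv}
\end{equation}

Take elementary fields $Y_j\to X_f$. By (\ref{kv}) with $X=Y_i$ and $Y=Y_j$, the maps $e^{tY_j}$ converge uniformly on $\cB$ for bounded $t$. The limit is continuous and preserves $\ga$. It solves $U_t=X_f(U)$, because $X_f$ is continuous by (\ref{tame}). By (\ref{kv}) with $X=X_f$, every solution equals this limit. Finally, commutativity of the elementary flows passes to the limit. \epf

\section{Genus expansion of the Hamiltonians}

In this section we let $\hbar\to0$ with $U$ fixed in the domain
\[
\cD=\{U:\ w(x)>u(x)^2/4\mbox{ for all }x\},
\]
which is contained in $\cP$ for every $\hbar$. In terms of the Riemann invariants $r^\pm=u\pm2\sqrt w$, the condition is $r^-<0<r^+$.

By a formal symmetry of (\ref{kb}) we mean a vector field $\sum_{j\ge0}\ep^jZ_j$ commuting with it. Here $Z_j$ is a polynomial in the $x$-derivatives of $U$, homogeneous of degree $j+1$ in $\pa$, with coefficients smooth in $(u,w)$ on an open subset of $w>0$. The extended NLS hierarchy of \cite[Sec.~5]{CDZ}, whose variables are $\varphi=u$ and $\rho=w+\ep u_x/2$, consists of formal symmetries. Up to the normalization of the times, their leading terms are generated by (\ref{ham0}). This property characterizes them, by the following lemma. It is of a known type (cf.\ \cite{LZ}), and a proof is given in Appendix B.

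\begin{lemma}\label{uniq}
A formal symmetry of {\rm(\ref{kb})} is determined by its leading term $Z_0$.
\end{lemma}

\begin{theorem}\label{thm2}
For $f\in\cA$ there are local functionals $K_f^{(j)}$, independent of $\hbar$ and of degree $2j$ in $\pa$, such that for all $N$
\[
K_f=\sum_{j=0}^N\hbar^{2j}K_f^{(j)}+O(\hbar^{2N+2})
\]
uniformly on compact subsets of $\cD$. The same holds for the gradients in every $C^k$. The leading terms of $H_n$ and $\bar H_n$ are {\rm(\ref{ham0})}, and $\sum_j(-\ep^2)^jJ_1\de\bar H_{n+1}^{(j)}$ is the $n$-th logarithmic flow of the extended NLS hierarchy.
\end{theorem}

\pf On a compact subset of $\cD$ we have $\re q\ge c(1+s^2)$ at $z=is$. Apply Lemma \ref{wkb}(a) to $q/(1+s^2)$ with the parameter $\hbar/\sqrt{1+s^2}$. This gives
\[
\ka(is)=\sum_{j\le N}\hbar^{2j}\ka_j(is)+O\bigl(\hbar^{2N+2}(1+s)^{-2N-1}\bigr),
\]
and similarly for $\de\ka$. The $\ka_j$ are local functionals of degree $2j$ with convergent Laurent expansions at $s=\infty$. If $2N>n$, the remainder is integrable against $s^n$. So we may insert this expansion in (\ref{fp}), which proves the first assertion.

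The density of $K_f^{(0)}$ is the value of $K_f$ on constant fields. For these, $\ga$ equals $\ga_0=(w-(\la-u)^2/4)^{1/2}$ on $[r^-,r^+]$ and vanishes elsewhere. On the circle $p=\sqrt w\,e^{i\theta}$ we have $L=u+2\sqrt w\cos\theta$. If $u^2<4w$, both zeros of $L$ lie on this circle, and the last two series in (\ref{logl}) are complex conjugate there. Thus (\ref{logl}) is the Fourier series of $\log|L|$. For $\Psi(\la)=\la^n/n$ or $\Psi(\la)=\frac2n\la^n(\log|\la|-c_n)$, integration by parts gives
\[
\res\Psi(L)=\frac1{\pi}\int_0^{\pi}\Psi(u+2\sqrt w\cos\theta)\sqrt w\cos\theta\,d\theta
=\frac1\pi\int_{r^-}^{r^+}\Psi'(\la)\ga_0(\la)\,d\la .
\]
In the second case $\Psi'=2\la^{n-1}(\log|\la|-c_{n-1})$. This proves that the leading terms are (\ref{ham0}).

Finally, $\bar H_{n+1}$ is in involution with $H_3$. Its expansion therefore generates a formal symmetry of (\ref{kb}), and Lemma \ref{uniq} identifies it. \epf

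As a check we compute genus one. From (\ref{ric}), $\ka_1=\frac1{32}\int q_x^2q^{-5/2}dx$. Since $\ka(-is)=\overline{\ka(is)}$, the integral (\ref{fp}) may be taken over the whole imaginary axis. For each $x$ we move the contour to $z=u+is$, where $q=w+s^2/4$ and $q_x=w_x+isu_x/2$. The result is
\[
\bar H_1=\int\Bigl[\frac{u^2}2+w(\log w-1)+\ep^2\Bigl(\frac{w_x^2}{12w^2}-\frac{u_x^2}{24w}\Bigr)\Bigr]dx+O(\ep^4).
\]
The substitution $t^1=u-\frac{\ep^2}{24}(u_x/w)_x$, $t^2=w-\frac{\ep^2}8(\log w)_{xx}$ takes $J_1$ to the genus one first bracket of \cite{CT}. It turns the coefficient of $\ep^2$ into
\[
-\int\Bigl[\frac{(t^1_x)^2}{12t^2}+\frac{(t^2_x)^2}{24(t^2)^2}\Bigr]dx,
\]
which is the correction $H_{Q,1}^{(1)}$ found there.
\medskip

\noindent{\bf Remark 3.\/} The shift $u\to u+a$ changes (\ref{kb}) by a multiple of $U_x$ and preserves the span of the genus zero flows. By Lemma \ref{uniq} it preserves the span of the formal flows. Using $\cL(a)$ in place of $\cL(0)$, we can therefore treat all data with $w>0$ and $\max r^-<\min r^+$.
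\medskip

The exact flows cannot be obtained by summing their series.

\begin{proposition}\label{div}
Let $w>0$, and let $x_0$ be a point where the derivative of $(u_x/w)^2$ is not zero; such a point exists if $u$ is periodic and nonconstant. Then for almost every $(a,b)\in\R^2$ and every $n\ge0$, the formal series for $\pa u/\pa\bar T_n$, evaluated on $(au+b,w)$ at $x_0$, has radius of convergence zero.
\end{proposition}

\pf For large $j$, the same shift of the contour shows that the coefficient of $\hbar^{2j}$ in $\de\bar H_{n+1}/\de w$ is
\begin{equation}
-\int_\R(u+is)^n\,g_j(x;u+is)\,ds .
\label{coef}
\end{equation}
The factor $g_j(x;u+is)$ contains no undifferentiated $u$. So the corresponding coefficient of the flow is a polynomial in $b$ of degree at most $n$, and its $b^n$ coefficient is the one for $n=0$. By interpolation, convergence at $n+1$ values of $b$ implies convergence for $n=0$. It remains to treat $n=0$.

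In that case (\ref{coef}) is a polynomial in $a$ whose term of degree $2j$ comes from the monomial $u_x^{2j}$. To find its coefficient, take $u_x$ and $w$ constant. Then $\cL$ becomes the oscillator $-\beta^2\pa_s^2+s^2/4+w$ with $\beta=\ep u_x$. By Mehler's formula, the formal solution of (\ref{gd}) is the expansion in $\beta^2$ of
\[
g=\beta\int_0^\infty\frac{e^{-tw}}{\sqrt{4\pi\beta\sinh\beta t}}\,
\exp\Bigl(-\frac{s^2}{2\beta}\tanh\frac{\beta t}2\Bigr)dt .
\]
Integration over $s$ replaces the integrand, including the factor $\beta$, by $\beta e^{-tw}/(2\sinh\frac{\beta t}2)$. For $j\ge1$ the term of order $\beta^{2j}$ integrates to $B_{2j}(\frac12)(\beta/w)^{2j}/(2j)$, where $B_{2j}$ is the Bernoulli polynomial.

Thus the coefficient of $\ep^{2j}$ in $\pa u/\pa\bar T_0$ is a polynomial $P_j(a)$ of degree $2j$ with leading coefficient
\[
\ell_j=-B_{2j}(\tfrac12)\,(u_x/w)^{2j-1}(u_x/w)_x\big|_{x=x_0},\qquad |\ell_j|^{1/2j}\to\infty .
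\]
By P\'olya's inequality, the set of real $a$ with $|P_j(a)|\le M^{2j}$ has measure at most $4M|\ell_j|^{-1/2j}$. For each $M$, the intersection of these sets over $j$ is therefore null. The convergence set is the union of these intersections over integer $M$. \epf

The last step follows the approach to generic divergence in \cite{PM}.

\section{Genus expansion of the solutions}

In this section we compare the exact solutions with the formal ones. Fix $f\in\cA$ and $U_{\rm in}\in\cD$. Let $U^{(0)}$ be a smooth solution of the genus zero equation
\[
U_t=J_1\de K_f^{(0)},\qquad U(0)=U_{\rm in},\qquad 0\le t\le t_* .
\]
The density $h$ of $K_f^{(0)}$ satisfies $h_{uu}=wh_{ww}$, because $\sqrt q$ does. Hence this system is symmetrized by ${\rm diag}(w,1)$ and has the Riemann invariants $r^\pm$. In particular $U^{(0)}$ remains in $\cD$.

Substitute $\sum_j\hbar^{2j}U^{(j)}$ into the formal flow, with $U^{(j)}(0)=0$ for $j\ge1$. Each $U^{(j)}$, $j\ge1$, satisfies a linear symmetrizable hyperbolic system with a source determined by the previous terms. So it exists, and is smooth and unique, on $[0,t_*]$.

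\begin{theorem}\label{thm3}
Let $U(t)$ be the exact solution given by Theorem \ref{thm1}. Then for all $N$ and $k$,
\[
\sup_{0\le t\le t_*}\Bigl\|U(t)-\sum_{j=0}^N\hbar^{2j}U^{(j)}(t)\Bigr\|_k=O(\hbar^{2N+2}),\qquad\hbar\to0 .
\]
\end{theorem}

\pf Put $V=\sum_{j\le N}\hbar^{2j}U^{(j)}$. For small $\hbar$, $V(t)$ stays in a compact subset of $\cD$, and hence in some fixed $\cP_\eta$. By Theorem \ref{thm2},
\[
V_t=X_f(V)+O(\hbar^{2N+2})
\]
in every $C^k$. The estimate (\ref{small}) holds along $V$ with a fixed $R$.

The exact solution preserves $\ga$ and starts at $V(0)$. So it also lies in $\cP_\eta$ and satisfies (\ref{small}). By Lemma \ref{apr},
\begin{equation}
\|U(t)\|_k\le C\hbar^{-C_k},
\label{poly}
\end{equation}
where $C_k$ depends only on $k$. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-R,R]$. We split $f=\chi f+(1-\chi)f$.
\medskip

\noindent{\it Step 1: the part with bounded $\la$.\/} We use an almost analytic extension, as in \cite{HS}. Let $\tilde\chi$ be a smooth compactly supported extension of $\chi$ to the plane with $\bar\pa\tilde\chi=O(|\im z|^\infty)$. Put $\tilde f=P(z)+Q(z)\log(\pm z)$ for $\pm\re z>0$.

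The distribution $\nu=\pi^{-1}\bar\pa(\tilde\chi\tilde f)$ is a measure with compact support. It is the sum of the area density $\pi^{-1}\tilde f\bar\pa\tilde\chi$ and a bounded density on the imaginary axis. We have $d(z)\ge|\im z|$ everywhere and $d(z)\ge\eta$ on that axis. Hence $\int d(z)^{-M}|\nu|(dz)<\infty$ for all $M$.

For real $\la\ne0$ the Cauchy-Pompeiu formula gives $\chi f(\la)=\int\nu(dz)/(\la-z)$. Therefore
\[
K_{\chi f}=\int S(z)\,\nu(dz).
\]
By (\ref{resb}), the bounds of Lemma \ref{green} grow at most like a power of $1/d(z)$, so they can be integrated against $|\nu|$. With (\ref{cas}) and (\ref{herg}), this shows that $K_{\chi f}$ satisfies (\ref{tame}) and is in involution with $H_3$ and $\ka(0)$.

Now let $U,V\in\cP_\eta$ have $C^0$ norms at most $B_0$. The segment between them has the same properties. The $L^r$ bounds of Lemma \ref{green} along this segment give
\begin{equation}
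\bigl\|\de K_{\chi f}(U)-\de K_{\chi f}(V)-D\de K_{\chi f}(V)(U-V)\bigr\|_{L^1}\le C\|U-V\|_{L^2}^2 ,
\label{third}
\end{equation}
where $C$ depends on $B_0$ but not on any derivatives of $U$ or $V$.
\medskip

\noindent{\it Step 2: the part with large $\la$.\/} We show that $X_{(1-\chi)f}=O(\hbar^\infty)$ in every $C^k$, both at $U(t)$ and at $V(t)$. Adding and subtracting a large multiple of an even power of $\la$, we may assume that $(1-\chi)f\ge0$. Then
\[
A=K_{(1-\chi)f}=K_f-K_{\chi f}
\]
is nonnegative on all of $\cP$. It satisfies (\ref{tame}) on $\cP_{\eta/2}$, by Proposition \ref{reg} and Step~1.

Let $U_*$ be $U(t)$ or $V(t)$. By (\ref{small}), $A(U_*)=O(\hbar^\infty)$. Take a real $\phi$ with $\|\phi\|_m\le1$, and $\tau=\pm\hbar^M$ with $M$ large. By (\ref{pos}) and (\ref{poly}), the segment from $U_*$ to $U_*+\tau\phi$ lies in $\cP_{\eta/2}$. Taylor's formula and (\ref{tame}) give
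\[
0\le A(U_*+\tau\phi)\le A(U_*)+\tau\lan\de A(U_*),\phi\ran+C\hbar^{-C}\tau^2,
\]
with $C$ independent of $M$. Hence
\[
|\lan\de A(U_*),\phi\ran|\le\hbar^{-M}A(U_*)+C\hbar^{M-C}.
\]
Since $M$ is arbitrary, $\de A(U_*)=O(\hbar^\infty)$ in a Sobolev space of negative order. Each of its $C^k$ norms is bounded by a power of $1/\hbar$, by (\ref{tame}) and (\ref{poly}). Interpolation proves the assertion.

Writing $Y=X_{\chi f}$, we have shown that
\begin{equation}
U_t=Y(U)+e_1,\qquad V_t=Y(V)+e_2,\qquad \|e_1\|_k+\|e_2\|_k=O(\hbar^{2N+2}).
\label{both}
\end{equation}

\noindent{\it Step 3: a convex conserved quantity.\/} Let $B_0-1$ be an upper bound for $\|V(t)\|_0$. Consider a point of $\cP_\eta$ with $C^0$ norm at most $B_0$. At $z=0$ the functions $\sigma_\pm$ are real. At a maximum of $\sigma_\pm$ we have $\sigma_\pm^2=q\le B_0$, and so $g\ge1/(2\sqrt{B_0})$.

Differentiate the Riccati equation twice in a real direction $\phi=(\phi_1,\phi_2)$, multiply by $g$ and integrate. This gives
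\[
D^2\ka(0)(\phi,\phi)=-\int g\Bigl(\frac12\phi_1^2+2\bigl(D\sigma_+(\phi)\bigr)^2\Bigr)dx
\le-\frac{\|\phi_1\|_{L^2}^2}{4\sqrt{B_0}} .
\]
On the other hand,
\[
D^2H_3(\phi,\phi)\ge\int\bigl(2w\phi_1^2+4u\phi_1\phi_2+2\phi_2^2\bigr)dx
\ge\|\phi_2\|_{L^2}^2-(2B_0+4B_0^2)\|\phi_1\|_{L^2}^2 .
\]
For a large constant $C_*$, the functional $E=H_3-C_*\ka(0)$ therefore satisfies $D^2E(\phi,\phi)\ge\|\phi\|_{L^2}^2$ on this convex set. By Step~1, $\lan\de E,Y\ran=0$ identically.
\medskip

\noindent{\it Step 4: stability.\/} Put $W=U-V$, and work on the largest interval $[0,t_1]\subset[0,t_*]$ on which $\|W\|_0\le1$. By Step~3,
\[
\Delta:=E(U)-E(V)-\lan\de E(V),W\ran\ge\frac12\|W\|_{L^2}^2,
\]
and $\Delta(0)=0$. Differentiation gives
\[
\Delta_t=\lan\de E(U)-\de E(V),U_t\ran-\lan D\de E(V)W,V_t\ran .
\]
Insert (\ref{both}). The terms with $e_1$ and $e_2$ are $O(\hbar^{2N+2})$. To see this, use Lemma \ref{green} for $\ka(0)$, and move the two derivatives in $\de H_3$ onto $e_i$.

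For the other terms use $\lan\de E,Y\ran=0$ at $U$ and at $V$, and also its derivative at $V$ in the direction $W$. They add up to
\begin{multline*}
-\lan\de E(V),\,Y(U)-Y(V)-DY(V)W\ran\\
=\lan J_1\de E(V),\ \de K_{\chi f}(U)-\de K_{\chi f}(V)-D\de K_{\chi f}(V)W\ran .
\end{multline*}
Since $V$ is bounded in $C^\infty$, Lemma \ref{green} gives $\|J_1\de E(V)\|_0\le C$. By (\ref{third}),
\[
\Delta_t\le C\Delta+C\hbar^{2N+2}.
\]
Gronwall's inequality yields $\|W\|_{L^2}\le C\hbar^{N+1}$ on $[0,t_1]$. Interpolating with (\ref{poly}), we get
\[
\|W\|_k^2\le C\|W\|_{L^2}\|W\|_{2k+1}\le C\hbar^{N+1-C_{2k+1}} .
\]
For large $N$ and small $\hbar$ this gives $\|W\|_0<1$, so $t_1=t_*$. The exponent $C_{2k+1}$ does not depend on $N$. To obtain the stated estimate for a given $N$, we apply this bound with a sufficiently large $N'$ and discard the terms $\hbar^{2j}U^{(j)}$ with $N<j\le N'$. \epf

\section{Conclusions}

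We have realized the logarithmic flows of the dispersive Benney hierarchy as evolution equations. Their Hamiltonians are the moments (\ref{main}) of the Lyapunov exponent, and they satisfy the recursion relation of the KB brackets exactly. Together with the KB flows they form a commuting family of global flows on $\cP$. The genus one Hamiltonian of \cite{CT} and the formal flows of \cite{CDZ} appear in their asymptotic expansion. Although this expansion diverges, it describes the exact solutions to all orders before the gradient catastrophe.

Some questions are left open.
\begin{itemize}
\item Our proofs require periodic data and a real value of the spectral parameter at which the pencil is positive. For Theorems \ref{thm2} and \ref{thm3} this means that the ranges of $r^+$ and $r^-$ are disjoint. We do not know what happens when the ranges overlap.
\item An asymptotic series does not determine its sum. We have not examined whether (\ref{main}) is a Borel sum of the genus expansion for analytic data.
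\item The solutions of Theorem \ref{thm1} continue past the gradient catastrophe. One expects their limit there to be described by the Whitham equations.
\item For the constrained KP hierarchies of higher order \cite{LZZ,CLS} the spectral problem has order greater than two. A substitute for (\ref{resb}) and for the inequality $\ga\ge0$ in Step~2 would be needed.
\end{itemize}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{Proofs of Lemmas \ref{green} and \ref{wkb}}

\noindent{\it Proof of Lemma \ref{green}.\/} Put $y=x/\hbar$, $A=-\pa_y^2+q$, $A_0=1-\pa_y^2$ and $v=q-1$. Then $g$ is the diagonal of the kernel $G$ of $A^{-1}$. The identity
\[
A^{-1}=A_0^{-1}-A_0^{-1}vA_0^{-1}+A_0^{-1}vA^{-1}vA_0^{-1}
\]
shows that $A^{-1}:W^{-1,2}(\R)\to W^{1,2}(\R)$ has norm at most $CM^3$.

We now use the argument of Combes and Thomas \cite{CoT}. Conjugation by $e^{\pm\theta y}$ changes $A:W^{1,2}\to W^{-1,2}$ by $O(\theta)$. So the bound on the inverse survives, up to a factor $2$, for $\theta=cM^{-3}$. Since point masses belong to $W^{-1,2}$,
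\[
|G(y,y')|\le CM^3e^{-\theta|y-y'|}.
\]
The Neumann series gives holomorphy in $q$, and
\[
D^jg(\phi_1,\dots,\phi_j)(y)=(-1)^j\sum_{\pi\in S_j}(G\phi_{\pi(1)}G\cdots\phi_{\pi(j)}G)(y,y).
\]
A closed path through $y,y_1,\dots,y_j$ has length at least $j^{-1}\sum_i|y_i-y|$. So this expression is bounded by $M^C\prod_i(e^{-\theta|\cdot|/j}*|\phi_i|)(y)$. The inequalities of H\"older and Young on the circle give the first estimate. The powers of $\hbar$ from the change of variable cancel because $1/r=\sum1/r_i$.

By translation invariance,
\[
\pa_xD^jg(\phi_1,\dots,\phi_j)=D^{j+1}g(q_x,\phi_1,\dots,\phi_j)+\sum_iD^jg(\phi_1,\dots,\pa_x\phi_i,\dots,\phi_j).
\]
The second estimate follows by iterating this and using the first with $r=\infty$. \epf

\noindent{\it Proof of Lemma \ref{wkb}.\/} It suffices to consider small $\hbar$. Put $\tilde g=\sum_{j\le N}\hbar^{2j}g_j$ and
\[
\tilde q=\frac{1+\hbar^2(2\tilde g\tilde g''-\tilde g'^2)}{4\tilde g^2}.
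\]
By the definition of the $g_j$, $\|\tilde q-q\|_k=O(\hbar^{2N+2})$. The functions
\[
\tilde\psi_\pm=\sqrt{\tilde g}\,\exp\Bigl(\pm\int^x\frac{dx}{2\hbar\tilde g}\Bigr)
\]
solve $\hbar^2\psi''=\tilde q\psi$ exactly.

In case (a) we have $\re(1/\tilde g)>0$. So $\tilde\psi_\pm$ are the decaying Floquet solutions, and $\tilde g$ is the function $g$ for the potential $\tilde q$. On the segment from $q$ to $\tilde q$ the real part of the potential is at least $c/2$, so the inverse operators have norm at most $2/c$. Lemma \ref{green} gives $\|g-\tilde g\|_k\le C\|q-\tilde q\|_k$.

In case (b) the function $\tilde g$ is purely imaginary. The fundamental matrix with columns $(\tilde\psi_\pm,\hbar\tilde\psi_\pm')$ and its inverse are then uniformly bounded. In this basis the monodromy of $\tilde q$ is diagonal and unitary. Replacing $\tilde q$ by $q$ perturbs the first order system for $(\psi,\hbar\psi')$ by $(q-\tilde q)/\hbar$. By variation of constants, the monodromy changes by a factor $I+O(\hbar^{2N+1})$. \epf

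\section{Proofs of Lemmas \ref{apr} and \ref{uniq}}

\noindent{\it Proof of Lemma \ref{apr}.\/} Call a quantity controlled if it is at most $(b/\hbar)^C$. Integrating (\ref{ric}) at $z=0$ gives $H_1=\int(\sigma_+^2+u^2/4)$, so $\|u\|_{L^2}$ is controlled. The case $l=1$ follows from the formula for $H_3$ and the inequality
\[
\Bigl|\int u^2w\Bigr|\le C\|w\|_{L^2}\|u\|_{L^2}^{3/2}\|u\|_{W^{1,2}}^{1/2}.
\]

Let $l\ge2$, and suppose that $\|U\|_{\cW^{l-1}}$ is controlled. Linearizing the recursion (\ref{rec}) at $U=0$, we find that the quadratic part of $H_{2l+1}$ is
\[
\int\Bigl[\frac14(\hbar^l\pa^lu)^2+(\hbar^{l-1}\pa^{l-1}w)^2\Bigr]dx .
\]
Linear terms integrate to zero. Every other monomial has at least three factors and total weight $2l+2$, where $\pa^ju$ and $\pa^jw$ have weights $j+1$ and $j+2$. After integration by parts, no factor has weight above $l+1$.

By hypothesis, factors of weight at most $l$ are controlled in $L^2$, and those of weight at most $l-1$ in $L^\infty$. The second largest weight in a monomial is at most $l$. The third largest is at most $l-1$, except when $l=2$ and the weights are $(2,2,2)$. In the exceptional case we bound one factor in $L^\infty$ by $C\|U\|_{\cW^2}$. In every case the integral of the monomial is at most a controlled multiple of $1+\|U\|_{\cW^l}$. The quadratic part dominates these terms, so $\|U\|_{\cW^l}$ is controlled. \epf

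\noindent{\it Proof of Lemma \ref{uniq}.\/} Suppose that two formal symmetries have the same leading term. The lowest nonzero term $Z$ of their difference has degree at least $2$ in $\pa$. It is a symmetry of the dispersionless system
\[
r^\pm_t=v_\pm r^\pm_x,\qquad v_\pm=\frac12(3r^\pm+r^\mp).
\]
In these coordinates, with $\pa_t$ and $\pa_x$ the total derivatives,
\begin{equation}
\pa_tZ^i=v_i\,\pa_xZ^i+r^i_x\sum_l\frac{\pa v_i}{\pa r^l}Z^l .
\label{sym}
\end{equation}
Write $r^i_k=\pa^kr^i$ and $d_i=\sum_{k\ge1}r^i_{k+1}\,\pa/\pa r^i_k$. A polynomial annihilated by $d_i$ contains no derivatives of $r^i$.

Grade the monomials by their number of factors $r^l_k$ with $k\ge1$, and let $\hat Z$ be the lowest nonzero part of $Z$. The lowest part of (\ref{sym}) is $(v_j-v_i)d_j\hat Z^i=0$, where $j\ne i$. So $\hat Z^i$ contains no derivatives of $r^j$. Choose $i$ with $\hat Z^i\ne0$, and restrict to a suitable constant value of $r^j$. Then $Z^i$ remains nonzero.

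After this restriction, $Z^j$ satisfies $\pa_tZ^j=v_j\pa_xZ^j$. Its lowest part is annihilated by $d_i$ and has positive degree in $\pa$, so the restricted $Z^j$ is zero. With $r=r^i$, equation (\ref{sym}) for $Z^i$ now reads
\[
\sum_{k\ge1}\bigl(\pa^k(rr_1)-rr_{k+1}\bigr)\frac{\pa Z^i}{\pa r_k}=r_1Z^i .
\]
Order the monomials lexicographically, with higher derivatives first, and let $\prod r_k^{m_k}$ be the leading monomial of $Z^i$. Comparing the coefficients of $r_1\prod r_k^{m_k}$ gives
\[
m_1+\sum_{k\ge2}(k+1)m_k=1 .
\]
This is impossible, since $\sum km_k\ge2$. \epf

\end{document}
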